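# The local wall-and-chamber structure of a tame algebra at every point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson, Igusa, Kim and Todorov described the wall-and-chamber structure of a Euclidean quiver near the $g$-vector of the null root as a co-amalgamated product of those of Nakayama algebras. We prove a reduction theorem for every tame algebra at every point, rational or not. The local structure is the pullback, along a linear map, of the wall-and-chamber structure of a finite-dimensional tame algebra. At rational points we determine the kernel and image of this map. The image is cut out by co-amalgamation equations coming from projective lines, each with at most four exceptional points.

## 1. Introduction

Let $A$ be a basic finite-dimensional algebra with $n$ simple modules over an algebraically closed field $k$. "Tame" includes representation-finite. A module $X$ is *homogeneous* if it is indecomposable and $\tau X\cong X$.

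For $v\in\mathbb R^n=K_0(\operatorname{proj}A)_{\mathbb R}$ put $v(M)=v\cdot\underline{\dim}M$. A module $M$ is *$v$-semistable* if $v(M)=0$ and $v(N)\le0$ for all submodules $N$. These modules form an abelian length category $\mathcal W_v$, whose simple objects are the *$v$-stable* modules.

For $0\ne M\in\mathcal W_v$, let $D_v(M)$ be the set of $w\in\mathbb R^n$ such that $M$ is $(v+\varepsilon w)$-semistable for small $\varepsilon>0$. By [HIKT, Theorem A],
$$D_v(M)=\{w: w(M)=0,\ w(N)\le 0\text{ for all subobjects }N\subseteq M\text{ in }\mathcal W_v\}.$$
The set $\mathfrak D_v(A)$ of these cones is the *local wall-and-chamber structure* at $v$. Its *chambers* are the components of the complement of the closure of their union. Every cone contains $\mathbb Rv$, and intersecting with $v^\perp$ gives the infinitesimal structure of [HIKT]. The usual wall-and-chamber structure is $\mathfrak D(A)=\mathfrak D_0(A)$.

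### Previous results

Reduction theorems are known in two situations.

* **Rigid points.** If $v$ is the $g$-vector of a $\tau$-rigid pair, then $\mathcal W_v$ is the module category of Jasso's reduction [J, BST], and $\mathfrak D_v(A)$ is pulled back from that algebra [As, Theorem 4.5].
* **The null root.** For a Euclidean quiver and the $g$-vector of its null root, the local structure is a co-amalgamated product of the structures of self-injective Nakayama algebras. Its chambers are indexed by support regular clusters [HIKT, Theorems B, C]. For cluster-tilted algebras of Euclidean type, [HIKT, Theorem D] gives a piecewise linear model, and the extension of the indexing is left open.

For general tame algebras one knows the generic decomposition of integral weights [GLFS, PY], the density of the $g$-vector fan [PY], and the TF equivalence classes of integral weights [AI]. I know of no reduction theorem at their non-rigid points.

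### New results

For a support $\tau$-tilting pair $T$, let $C^\circ(T)$ be its open cone of $g$-vectors.

**Theorem 1.** *Let $A$ be tame and let $v\in\mathbb R^n$ be any vector with $\mathcal W_v\neq0$.*

*(a) The $v$-stable modules have at most $5n$ different dimension vectors. There is a finite set $\Sigma$ of $v$-stable modules containing all the non-homogeneous ones and at least one of each dimension vector.*

*(b) For any such $\Sigma$, define $\pi:\mathbb R^n\to\mathbb R^\Sigma$ by $\pi(w)=(w(S))_{S\in\Sigma}$. There is a ring epimorphism $A\to B$ to a finite-dimensional tame algebra, with set of simple modules $\Sigma$, such that*
$$\mathfrak D_v(A)=\{\pi^{-1}(D):D\in\mathfrak D(B)\}.$$

*(c) The map $T\mapsto\pi^{-1}(C^\circ(T))$ is a bijection from the support $\tau$-tilting pairs of $B$ with $C^\circ(T)\cap\operatorname{im}\pi\ne\emptyset$ to the chambers of $\mathfrak D_v(A)$. The union of the chambers is dense.*

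**Theorem 2.** *Suppose also that $v=\theta\in\mathbb Z^n$. Let $\eta_1,\dots,\eta_s$ be the distinct non-rigid summands in the generic decomposition of $\theta$. There are families $(X_{i,x})_{x\in\mathbb P^1}$, $1\le i\le s$, of $\theta$-semistable modules with the following properties.*

*(a) For each $i$, there are at most four $x$ for which $X_{i,x}$ is not stable. At most $n+3s$ stable modules lie outside the families.*

*(b) The kernel of $\underline{\dim}:K_0(\mathcal W_\theta)\to\mathbb Z^n$ is generated by the differences $[X_{i,x}]-[X_{i,x'}]$.*

*(c) The kernel of $\pi$ is spanned by the summands of the generic decomposition of $\theta$. For all sufficiently large $\Sigma$,*
$$\operatorname{im}\pi=\{y\in\mathbb R^\Sigma:\ \phi_{i,x}(y)=\phi_{i,x'}(y)\text{ for all }i\text{ and }x,x'\in Z_i\}.$$
*Here $Z_i$ is the finite set of $x$ such that all stable factors of $X_{i,x}$ lie in $\Sigma$, and $\phi_{i,x}(y)=\sum_S[X_{i,x}:S]\,y_S$.*

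Thus, modulo $\ker\pi$, the local structure is $\mathfrak D(B)$ restricted to the subspace where certain functionals agree. If $s=1$ and $B$ is a product with one functional on each factor, this is precisely a co-amalgamated product in the sense of [HIKT]. That is what happens at the null root of a Euclidean quiver, where the factors come from the tubes. The case $s=0$ is reduction at a rigid point. In general a block can be glued to itself (Example 7.1).

One step holds for all algebras. A weight $\theta\in\mathbb Z^n$ is *tame* if $\operatorname{Hom}(f,g[1])=0$ for some two-term complexes of projectives $f,g$ of class $\theta$.

**Theorem 3.** *For any finite-dimensional algebra and any tame weight $\theta$, the $\theta$-stable modules have bounded dimension.*

For isotropic Schur roots of acyclic quivers, the stable modules were described by Paquette and Weyman [PW]. Tameness of the weight alone does not suffice for Theorem 1(b), by Example 7.2.

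## 2. Presentations

In Sections 2 and 3, $A$ is arbitrary.

A *presentation* is a map $f:P_1\to P_0$ of finitely generated projectives, viewed as a two-term complex. Its *weight* is $[f]=[P_0]-[P_1]$. We write $\operatorname{Hom}(\theta)$ for the space of presentations of weight $\theta$ in which $P_0$ and $P_1$ have no common summand.

Put $C_f=\operatorname{coker}f$, $K_f=\ker\nu f$ and $f_M=\operatorname{Hom}(f,M)$, where $\nu$ is the Nakayama functor. There is a natural exact sequence
$$0\to\operatorname{Hom}(C_f,M)\to\operatorname{Hom}(P_0,M)\xrightarrow{f_M}\operatorname{Hom}(P_1,M)\to\operatorname{Hom}(M,K_f)^*\to0.\tag{1}$$
If $f$ is a minimal presentation, then $K_f=\tau C_f$. In the homotopy category,
$$E(f,g):=\operatorname{Hom}(f,g[1])\cong\operatorname{coker}f_{C_g}\cong\operatorname{Hom}(C_g,K_f)^*.\tag{2}$$
We call $f$ *presilting* if $E(f,f)=0$.

If $f_M$ is injective, then $[f]\le0$ on the submodules of $M$. If it is surjective, then $[f]\ge0$ on the quotients of $M$. If it is bijective, we say that $f$ is *invertible on* $M$, and then $M\in\mathcal W_{[f]}$.

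**Universal extensions.** Any $b$ elements spanning $E(h,F)$ give a triangle $F\to F'\to h^b\to F[1]$. Here $F'$ is a block triangular presentation with diagonal blocks $F$ and $h^b$. If $h$ is presilting, then $E(h,F')=0$. The dual construction gives $F''$ with $E(F'',h)=0$.

**Determinants.** If $[f](M)=0$, put $\delta_M(f)=\det f_M$. This is a polynomial on $\operatorname{Hom}(P_1,P_0)$, defined up to a scalar and multiplicative in exact sequences of such modules.

If $\underline{\dim}M=\underline{\dim}N$, identify the vector spaces of $M$ and $N$ at each vertex and normalise
$$(\delta_M/\delta_N)(f)=\det(f_N^{-1}f_M).\tag{3}$$
This ratio is multiplicative under direct sums of presentations. It depends only on the isomorphism class of $f$, because for an automorphism $g$ of a projective, $\det g_M$ depends only on the composition factors of $M$.

**Localisation.** Let $A\to A_f$ be the universal localisation at $f$ [Sc]. It is a ring epimorphism, and $A_f$ is generated by $A$ and the entries of $f^{-1}$. The $A_f$-modules form the full, extension-closed subcategory of $A$-modules on which $f$ is invertible. Since injectivity of $f_M$ passes to submodules, we have:

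$$\text{An $A$-submodule $N$ of a finite-dimensional $A_f$-module is an $A_f$-submodule iff }[f](N)=0.\tag{4}$$

**Lemma 2.1 (interpolation).** *Let $f$ have weight $\theta$ and be invertible on pairwise non-isomorphic $\theta$-stable modules $S_1,\dots,S_p$. Let $Q_0,Q_1$ be projective, and let $u_j:\operatorname{Hom}(Q_0,S_j)\to\operatorname{Hom}(Q_1,S_j)$ be arbitrary linear maps. Then there is a presentation $F$ of weight $[Q_0]-[Q_1]+m\theta$, for some $m\ge0$, such that each $F_{S_j}$ has kernel and cokernel isomorphic to those of $u_j$.*

*Proof.* By (4), the $S_j$ are distinct simple $A_f$-modules. Hence $A_f\to\prod_j\operatorname{End}_k(S_j)$ is surjective, and some $\alpha:A_f\otimes Q_1\to A_f\otimes Q_0$ induces all the $u_j$.

We use the Cramer rule of Cohn and Malcolmson (see [Sc, Chapter 4]). Consider maps $d-b\sigma^{-1}c$, where $b,c,d,\sigma$ are defined over $A$ and $\sigma$ is block triangular with all diagonal blocks equal to $f$. They include $f^{-1}$ and all maps defined over $A$. They are closed under sums, using $\sigma\oplus\sigma'$, and under composition, using $\left(\begin{smallmatrix}\sigma&cb'\\0&\sigma'\end{smallmatrix}\right)$. So $\alpha$ has this form.

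Take $F=\left(\begin{smallmatrix}\sigma&c\\b&d\end{smallmatrix}\right)$. Over $A_f$ it is isomorphic to $\sigma\oplus\alpha$. ∎

## 3. Stable modules for a tame weight

Let $\theta$ be tame. We use two known facts.

* For each $M\in\mathcal W_\theta$, a general $f\in\operatorname{Hom}(\theta)$ is invertible on $M$ [AI, Theorem 1.5; also due to Fei].
* In any space of presentations of weight $m\theta$, a general element is isomorphic to the direct sum of an identity map and $m$ general elements of $\operatorname{Hom}(\theta)$ [DF].

Write $\operatorname{Hom}(\theta)=\operatorname{Hom}(P_1,P_0)$ and put
$$V_m=\operatorname{Hom}\big((P_1\oplus A)^m,(P_0\oplus A)^m\big),\qquad V=V_1.$$

**Proposition 3.1.** *The homomorphism $K_0(\mathcal W_\theta)\to k(V)^\times/k^\times$, $[M]\mapsto\delta_M$, is injective. Consequently, for any dense open $\Omega\subseteq V$, there are only finitely many stable modules $S$ such that $\delta_S$ has no zero on $\Omega$.*

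*Proof.* The map is defined by the first fact above. If it is not injective, there are direct sums $M\ne0$ and $N$ of stable modules, without a common summand, such that $\delta_M/\delta_N$ is a nonzero constant on $V$.

Scaling a summand $Ae_j$ of $P_0\oplus A$ by $\lambda$ multiplies $\delta_M$ by $\lambda^{\dim e_jM}$. So $\underline{\dim}M=\underline{\dim}N$. By the second fact, the ratio (3) is a nonzero constant on every $V_m$.

Choose $f\in\operatorname{Hom}(\theta)$ invertible on $M\oplus N$. Lemma 2.1 with $Q_0=Q_1=A$ gives a presentation $F$, of weight $l\theta$ say, which is invertible on $N$ but not on $M$. For large $m$, adding an identity map to $F\oplus f^{m-l}$ gives an element of $V_m$. The ratio vanishes there, a contradiction.

For the last assertion, the stable modules form a basis of $K_0(\mathcal W_\theta)$, while $\mathcal O(\Omega)^\times/k^\times$ is finitely generated. ∎

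**Proof of Theorem 3.** Let $\Omega\subseteq V$ be the dense open set of $f$ such that $E(g,f)=0$ for some $g\in V$. For $f\in\Omega$, we have $\theta\ge0$ on all quotients of $C_f$ by (2).

Suppose $S$ is stable and $\delta_S(f)=0$ for some $f\in\Omega$. Then there is a nonzero map $C_f\to S$. Its image has $\theta\ge0$, so the map is surjective and $\dim S\le\dim(P_0\oplus A)$. By Proposition 3.1 there are only finitely many other stable modules. ∎

## 4. Projective lines of semistable modules

From now on $A$ is tame. Fix $\theta\in\mathbb Z^n$. By [DF], [GLFS] and [PY, Theorem 3.8], $\theta$ is tame and its generic decomposition has the form
$$\theta=[\rho]+\sum_{i=1}^sa_i\eta_i,\qquad a_i>0.$$
Here $\rho$ is presilting, and there are dense open sets $U_i\subseteq\operatorname{Hom}(\eta_i)$, closed under isomorphism, with the following properties.

* The members of $U_i$ are minimal presentations of homogeneous bricks of a fixed dimension vector.
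* For $f\in U_i$ we have $E(f,g)=0=E(g,f)$ if $g=\rho$, or if $g$ is general in any $U_j$.
* In any space of presentations of weight $m\theta$, a general element is *standard*: it is isomorphic to a direct sum of $\rho^m$, an identity map, and $ma_i$ members of $U_i$ for each $i$. This remains true when the $U_i$ are shrunk.

The $\eta_i$ are linearly independent, since a relation would give two generic decompositions of one weight.

We record two consequences. First, for any $M\in\mathcal W_\theta$, both $\rho$ and a general member of each $U_i$ are invertible on $M$. This follows by decomposing a general presentation of weight $\theta$. In particular, all generic summands of $\theta$ vanish on $\mathcal W_\theta$.

Second, $X=C_f$ is $\theta$-stable for $f\in U_i$. Indeed, by (2) and $\tau X\cong X$, both $\rho$ and a general member of each $U_j$ are invertible on $X$. Moreover, for $0\ne N\subsetneq X$, sequence (1) gives $\eta_i(N)=-\dim\operatorname{Hom}(N,X)<0$.

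**Lemma 4.1.** *For each $i$ there are a vector bundle $\mathcal X_i$ of $A$-modules on $\mathbb P^1$, a cofinite set $\Gamma_i\subseteq\mathbb A^1$, and a morphism $\Gamma_i\to U_i$, $t\mapsto f_{i,t}$, such that:*

1. *All fibres $X_{i,x}$ are $\theta$-semistable.*
2. *For $t\in\Gamma_i$ we have $X_{i,t}\cong\operatorname{coker}f_{i,t}$, and these modules are pairwise non-isomorphic. A general member of $U_i$ is isomorphic to some $f_{i,t}$.*
3. *For $t\in\Gamma_j$, the bundle map $\operatorname{Hom}(f_{j,t},\mathcal X_i)$ is an isomorphism if $i\neq j$. If $i=j$, it is injective with cokernel of length one supported at $t$.*

*Moreover, all but finitely many $\theta$-stable modules are of the form $X_{i,t}$ with $t\in\Gamma_i$.*

*Proof.* Taking cokernels maps $U_i$ to King's moduli space of stable modules [Ki]. The fibre through $f$ is the hypersurface $\delta_{C_f}=0$. So the closure of the image is a curve, and it is rational by Lüroth's theorem (compare [CC]).

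The obstruction to a universal family at the generic point of this curve lies in the Brauer group of its function field, which vanishes by Tsen's theorem. We therefore get a universal family $\mathcal X_i$ on a smooth open part $\Gamma_i\subseteq\mathbb A^1$ of the curve. Spreading out a minimal presentation of its generic fibre and shrinking $\Gamma_i$ gives property 2.

We extend $\mathcal X_i$ across each missing point by Langton's argument [La]. Let $\mathcal O$ be the local ring of that point, and fix $g$ of weight $\theta$ that is invertible on the generic fibre. Among the $A$-invariant $\mathcal O$-lattices $\Lambda$ in the generic fibre, choose one minimising the length of $\operatorname{coker}g_\Lambda$. For a quotient $N$ of its special fibre, put $\Lambda'=\ker(\Lambda\to N)$. The snake lemma gives
$$\operatorname{length}\operatorname{coker}g_{\Lambda'}=\operatorname{length}\operatorname{coker}g_\Lambda+\theta(N).$$
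So $\theta(N)\ge0$, which proves property 1.

For $x\in\Gamma_i$ and $t\in\Gamma_j$, stability shows that $f_{j,t}$ is invertible on $X_{i,x}$ unless $(j,t)=(i,x)$. For each of the finitely many $x\notin\Gamma_i$, it is invertible on $X_{i,x}$ for general $t$. Delete the exceptional values of $t$.

It remains to consider $i=j$ and $x=t$. There the map has corank one, so its cokernel is $\mathcal O_t/\mathfrak m_t^e$ for some $e\geq1$. Hence
$$\dim\operatorname{Hom}_A(X_{i,t},\mathcal X_i/\mathfrak m_t^2\mathcal X_i)=\min(e,2).$$
Since $\Gamma_i$ is embedded in the moduli space, $\mathcal X_i/\mathfrak m_t^2\mathcal X_i$ is a non-split self-extension of the brick $X_{i,t}$. Thus $e=1$.

Finally, apply Proposition 3.1 to an open set of standard presentations built from the $f_{i,t}$. If $S$ is stable and $\delta_S$ has a zero there, then some $X_{i,t}$ maps nontrivially to $S$, so $S\cong X_{i,t}$. ∎

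**Proof of Theorem 2(b).** As a function of $x$, the determinant $\delta_{X_{i,x}}(f_{j,t})$ is a section of a line bundle on $\mathbb P^1$ that does not depend on $t$. By Lemma 4.1(3), its divisor is the point $t$ if $i=j$, and zero otherwise. So for fixed $x\in\mathbb A^1$, up to a nonzero factor independent of $t$,
$$(\delta_{X_{i,x}}/\delta_{X_{i,\infty}})(f_{j,t})=\begin{cases}t-x&i=j,\\1&i\ne j.\end{cases}$$

Let $M,N\in\mathcal W_\theta$ have the same dimension vector. Factor the nonzero rational functions
$$(\delta_M/\delta_N)(f_{i,t})=c_i\prod_x(t-x)^{b_{i,x}},$$
and write
$$[M]-[N]-\sum_{i,x}b_{i,x}\big([X_{i,x}]-[X_{i,\infty}]\big)=[M']-[N'].$$
Then $M'$ and $N'$ have the same dimension vector, and $\delta_{M'}/\delta_{N'}$ is constant along each family $f_{j,t}$. By the invariance and multiplicativity of (3), it is constant on a dense set of standard elements of $V$. Proposition 3.1 gives $[M']=[N']$. ∎

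**Proof of Theorem 2(a).** Fix $i$ and drop it from the notation. Suppose $X_{x_1},\dots,X_{x_5}$ are not stable, for five distinct points. Choose a nonzero proper semistable quotient $N_j$ of each $X_{x_j}$. After twisting, we may assume that $\mathcal X(-5)$ is globally generated.

To a finite-dimensional vector space $H$ with subspaces $H_1,\dots,H_5$, attach
$$\mathcal M=\ker\Big(H\otimes\mathcal X\to\bigoplus_j(H/H_j)\otimes N_j\Big),\qquad M=\mathrm H^0(\mathbb P^1,\mathcal M),$$
where $N_j$ is placed at $x_j$. We claim that this functor to $A$-modules is fully faithful.

The bundle $\mathcal M$ contains $H\otimes\mathcal X(-\sum x_j)$ with finite colength. So it is globally generated and has no $\mathrm H^1$. Taking Euler characteristics, Lemma 4.1(3) and $\eta(N_j)=0$ give $\eta(M)=-\dim H$.

Fix $t\in\Gamma$. Evaluation embeds $M$ in a finite sum of modules $X_{t'}$ with $t'\in\Gamma\setminus\{t\}$, so $\operatorname{Hom}(X_t,M)=0$. By (1), $\dim\operatorname{Hom}(M,X_t)=\dim H$.

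Let $\mathbb K=k(\mathbb P^1)$ and let $\mathcal X_{\mathbb K}$ be the generic fibre. Semicontinuity gives $\dim_{\mathbb K}\operatorname{Hom}_A(M,\mathcal X_{\mathbb K})\le\dim H$. As $M$ spans $H\otimes\mathcal X_{\mathbb K}$, the natural map
$$H^*\otimes\mathbb K\to\operatorname{Hom}_A(M,\mathcal X_{\mathbb K})$$
is injective, hence bijective.

Now let $M'$ come from another system $(H',H'_j)$. By the above, every homomorphism $M\to M'$ is induced by a unique $\alpha\in\operatorname{Hom}(H,H')\otimes\mathbb K$. By global generation, $\alpha$ maps $\mathcal M$ into $\mathcal M'$. So $\alpha$ is regular away from the $x_j$.

At $x_j$, let $(\mathcal O,\mathfrak m)$ be the local ring, $\Lambda$ the stalk of $\mathcal X$, and $\Lambda'=\ker(\Lambda\to N_j)$. Then $\mathfrak m\Lambda\subsetneq\Lambda'\subsetneq\Lambda$. The stalk of $\mathcal M$ is $(H_j\otimes\Lambda)\oplus(H_j^c\otimes\Lambda')$, where $H_j^c$ is a complement of $H_j$. For $a\in\mathbb K$,
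$$a\Lambda'\subseteq\Lambda\ \Rightarrow\ a\in\mathcal O,\qquad a\Lambda\subseteq\Lambda'\ \Rightarrow\ a\in\mathfrak m.$$
Applied to the matrix entries of $\alpha$, this shows that $\alpha$ is regular at $x_j$ and that $\alpha(x_j)H_j\subseteq H'_j$. So $\alpha$ is constant and is a morphism of subspace systems. This proves the claim.

The lines $0,\infty,1,\lambda,\mu$ in $k^2$ now give an algebraic two-parameter family of pairwise non-isomorphic bricks. This contradicts tameness.

For the second assertion, let $\Sigma_0$ be the set of stable modules outside the families. Consider $K_0(\mathcal W_\theta)$ modulo the classes of all fibres. By part (b), this is a quotient of the image of $\underline{\dim}$. That image is annihilated by the $\eta_i$, so it has rank at most $n-s$. The same quotient is $\mathbb Z^{\Sigma_0}$ modulo at most $4s$ elements. Hence $|\Sigma_0|\le n+3s$. ∎

## 5. The finite-dimensional algebra

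Write $\operatorname{Filt}\Sigma$ for the extension closure of a set $\Sigma$ of modules.

**Proposition 5.1.** *Let $\Sigma$ be a nonempty finite set of $\theta$-stable modules. There is a ring epimorphism $A\to B$ to a finite-dimensional algebra, with set of simple modules $\Sigma$, such that every brick in $\operatorname{Filt}\Sigma$ is a $B$-module.*

Central radical elements annihilate bricks, an observation familiar from the reduction theorem of [EJR]. The task is to construct such an element with finite-dimensional quotient.

*Proof.* **Step 1: a pencil of presentations.** Choose $t_i\in\Gamma_i$ with $X_i:=X_{i,t_i}\notin\Sigma$. Lemma 2.1 gives a presentation, of weight a multiple of $\theta$, that is invertible on every $X_i$ and on no member of $\Sigma$. Take its universal extension by $\rho^b$, with $b\ge1$. Then add $ba_i$ copies of $f_{i,t_i'}$ for each $i$, where $t_i'\in\Gamma_i\setminus\{t_i\}$.

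The result $F:Q_1\to Q_0$ has weight $m\theta$ with $m\ge1$. It is still invertible on every $X_i$ and on no member of $\Sigma$. We have $E(\rho,F)=0$ and $E(f_{i,t_i},F)=\operatorname{Hom}(C_F,X_i)^*=0$. By (2),
$$\theta\ge0\text{ on all quotients of }C_F.\tag{5}$$

Let $\Omega\subseteq\operatorname{Hom}(Q_1,Q_0)$ be a dense open set of standard presentations, stable under nonzero scalars. Choose $G\in\Omega$ invertible on all members of $\Sigma$. The generic point of the line $c\mapsto F-cG$ lies in $\Omega$.

**Step 2: a projective generator that is finite over $k[[c]]$.** Let $J\subseteq A_G$ be the annihilator of $\Sigma$, and put $B_\ell=A_G/J^\ell$. Since $A_G$ is finitely generated and $J$ has finite codimension, $B_\ell$ is finite-dimensional. Its finite-dimensional modules are the objects of $\operatorname{Filt}\Sigma$ of Loewy length at most $\ell$ in that category. It therefore suffices to bound the Loewy length of the bricks.

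Put $R=\varprojlim B_\ell$ and $J_\ell=\ker(R\to B_\ell)$. Consider the endomorphism $z=FG^{-1}$ of $A_G\otimes Q_0$. Let $Y_\ell$ be the Fitting summand of $B_\ell\otimes Q_0$ on which $z$ is nilpotent.

Then $Y=\varprojlim Y_\ell$ is a summand of $R\otimes Q_0$, and $Y/J_\ell Y=Y_\ell$. We make $Y$ an $R$–$k[[c]]$-bimodule by letting $c$ act as $z$. We have
$$Y_\ell/zY_\ell=B_\ell\otimes_AC_F.$$
Each member of $\Sigma$ is a quotient of this module, because $F$ is not invertible on it. So $Y_\ell$ is a projective generator for $B_\ell$, and every object of $\operatorname{Filt}\Sigma$ is a quotient of a finite power of $Y$.

Let $\mathcal C$ be the cokernel of $F-cG:Q_1[[c]]\to Q_0[[c]]$. The natural map $Q_0\to Y$ induces a map $\mathcal C\to Y$. We claim that it is surjective.

The image of $C_F\to B_\ell\otimes C_F$ is a quotient of $C_F$ and a submodule of a semistable module. By (5), $\theta$ vanishes on it. By (4), it is a $B_\ell$-submodule, so it is all of $B_\ell\otimes C_F$. As $z$ is nilpotent on $Y_\ell$, the map $\mathcal C\to Y_\ell$ is surjective. Since $\mathcal C$ is a finitely generated $k[[c]]$-module, it is linearly compact, and surjectivity passes to the limit.

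In particular, $Y$ is finitely generated over $k[[c]]$, and its torsion submodule $Y_{\rm tor}$ is finite-dimensional.

**Step 3: generic semisimplicity.** Put $L=Y/Y_{\rm tor}$ and $\mathbb K=k((c))$. Let $\Delta$ be the $\mathbb K$-span of the image of $A_G$ in $\operatorname{End}_{\mathbb K}(L_{\mathbb K})$. We show that $\Delta$ is semisimple.

The cokernel of each point of $\Omega$ is a direct sum of $C_\rho^m$ and stable modules. This statement concerns modules of bounded dimension, so it is first-order and remains true over the algebraically closed extension $\overline{\mathbb K}$ of $k$. In particular, it applies to $\mathcal C_{\overline{\mathbb K}}$.

The presentation $G$ is invertible on the quotient $L_{\overline{\mathbb K}}$ of $\mathcal C_{\overline{\mathbb K}}$, and so is its summand $\rho$. Thus $L_{\overline{\mathbb K}}$ is semistable and receives no nonzero map from $C_\rho$. It is therefore a semistable quotient of a direct sum of stable modules, hence itself such a sum. By (4), it is a semisimple module over $\Delta\otimes_{\mathbb K}\overline{\mathbb K}$. It is also faithful, so $\Delta$ is semisimple.

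Since $\bigcap_\ell J_\ell Y=0$, Chevalley's lemma gives $J_\ell Y\subseteq c^jY$ for each $j$ and all large $\ell$. So the image of $R$ lies in the $c$-adic closure of the image of $A_G$, and hence in $\Delta$.

Put $I=\operatorname{ann}_RL$. Then $\bar R=R/I$ is a subring of $\Delta$ that spans it over $\mathbb K$. Consequently $\bar R$ is a semiprime ring satisfying a polynomial identity, and its centre lies in the centre of $\Delta$.

**Step 4: a central element.** We use Rowen's theorem [Ro]: every nonzero ideal of a semiprime PI ring contains a nonzero central element.

Among the $y\in J_1$ that are central modulo $I$, choose one that is nonzero in as many simple factors of $\Delta$ as possible. Let $\mathfrak a$ be its annihilator in $\bar R$. If $\mathfrak aJ_1\ne0$ in $\bar R$, this ideal contains a nonzero central element $y'$. Then $y+y'$ is nonzero in more factors than $y$, a contradiction. So $\mathfrak aJ_1L=0$.

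Since $z$ is nilpotent on $Y_1$, we have $c^hL\subseteq J_1L$ for some $h$. As $L$ is torsion-free, it follows that $\mathfrak a=0$.

Hence $y$ acts injectively on the projective $\bar R$-module $Y/IY$. An injective endomorphism of a finitely generated $k[[c]]$-module has finite-dimensional cokernel. Since $IY\subseteq Y_{\rm tor}$, the space $Y/y^\ell Y$ is finite-dimensional for every $\ell$.

Choose $\ell$ with $J_\ell Y\cap Y_{\rm tor}=0$. For $a\in R$, the commutator $[y^\ell,a]$ lies in $I\cap J_\ell$, so it annihilates $Y$. Thus $y^\ell$ acts on every object of $\operatorname{Filt}\Sigma$ as a nilpotent module endomorphism. On a brick it acts as zero.

Every brick of $\operatorname{Filt}\Sigma$ is therefore a quotient of a power of $Y/y^\ell Y$. So its Loewy length is at most $d=\dim Y/y^\ell Y$. Take $B=B_d$. ∎

## 6. Proofs of the remaining statements

**Proof of Theorem 1(a).** For integral weights, Theorem 2(a) gives at most $n+4s\le5n$ dimension vectors.

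Now let $v$ be real. Stability of finitely many given modules is a finite system of homogeneous rational linear equations and strict inequalities in the weight. So any finite set of $v$-stable modules is $\theta$-stable for some integral $\theta$. The bound follows for $v$.

Over a tame algebra, all but finitely many indecomposables of each dimension are homogeneous [CB, Theorem D]. Hence $\Sigma$ exists. ∎

**Proof of Theorem 1(b).** Choose an integral $\theta$ for which all members of $\Sigma$ are stable, and take $B$ from Proposition 5.1. Restriction along $A\to B$ is exact and fully faithful. If $B$ were wild, $A$ would be wild, so $B$ is tame by Drozd's dichotomy.

The subobjects in $\mathcal W_v$ of a $B$-module $N$ are exactly its $B$-submodules. Hence $D_v(N)=\pi^{-1}(D^B(N))$, where $D^B(N)\in\mathfrak D(B)$ is the cone of $N$. It remains to show that every $D_v(M)$ has this form.

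Suppose first that $M$ is a brick. A stable module $X\notin\Sigma$ is homogeneous. By the Auslander–Reiten formulas, it has no extensions in either direction with any other stable module. So $M$ lies in $\operatorname{Filt}\Sigma$ or in $\operatorname{Filt}\{X\}$ for such an $X$. In the first case $M$ is a $B$-module. In the second case $M\cong X$, and $D_v(X)=(\underline{\dim}X)^\perp=D_v(S)$ for some $S\in\Sigma$.

For general $M$, choose $w$ in the relative interior of $D_v(M)$. Take a maximal chain of subobjects of $M$ in $\mathcal W_v$ on which $w$ vanishes. Its factors $M_j$ are $w$-stable objects of $\mathcal W_v$, hence bricks.

A linear form that is nonpositive on a cone and vanishes at a relative interior point vanishes on the whole cone. So every element of $D_v(M)$ vanishes on the chain, which gives $D_v(M)\subseteq\bigcap_jD_v(M_j)$. The reverse inclusion holds because semistability is closed under extensions. Since intersections of cones correspond to direct sums of modules, $D_v(M)$ is the cone of a $B$-module. ∎

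**Proof of Theorem 1(c).** We use the following facts from [BST] and [As, Theorem 3.17]. The cones $C^\circ(T)$ are pairwise disjoint. Their points have no nonzero semistable modules, while their boundary points do. Every rational weight without nonzero semistable modules lies in some $C^\circ(T)$.

By (b), a nonempty set $\pi^{-1}(C^\circ(T))$ is open, convex and disjoint from all cones of $\mathfrak D_v(A)$, and its boundary lies in their union. So it is a chamber. Conversely, each chamber contains a rational point, whose image lies in some $C^\circ(T)$. This proves the bijection.

For density, we run the cylinder construction of Plamondon and Yurikusa [PY] inside $\operatorname{im}\pi$. We work over $B$. The vector $p=\pi(1,\dots,1)$ has positive integer entries, so it is the class of a projective generator $P$.

Let $y\in\operatorname{im}\pi$ be integral, with generic decomposition $y=[\rho]+\sum a_i\eta_i$ over $B$. Choose general $h_i\in\operatorname{Hom}(\eta_i)$, with cokernels $X_i$, and put $b_i=p(X_i)>0$. Let $N$ be a large common multiple of the $b_i$.

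The universal extension $P\to T\to\rho^N$ is presilting (Bongartz completion). It satisfies
$$E(T,h_j)=0,\qquad [T](X_j)=b_j\qquad\text{for all }j.\tag{6}$$

Given any presilting $T$ satisfying (6), put $h=h_i$ and $b=b_i$. By (2), $E(h,T)\cong\operatorname{Hom}(C_T,X_i)^*$ has dimension $b$, and $E(h,h)\cong k$. Use a basis of $E(h,T)$ to form the universal extension $T\to T'\to h^b$. We check that $T'$ is presilting and satisfies (6).

By naturality of (2), every linear form on $E(h,T)$ is given by composition with a map $T\to h$. So $\operatorname{Hom}(T,h)\to E(h^b,h)$ is surjective, and $E(T',h)=0$. The other conditions in (6) follow from $E(h_i,h_j)=0$ for $j\neq i$ and $\eta_i(X_j)=0$ for all $j$.

The map $E(h^b,T')\to E(h^b,h^b)$ is injective by universality. Both maps in
$$\operatorname{Hom}(T,T')\to\operatorname{Hom}(T,h^b)\to E(h^b,h^b)$$
are surjective, the first because $E(T,T)=0$. Hence $\operatorname{Hom}(T,T')\to E(h^b,T')$ is surjective. Since $E(T,T')=0$, we get $E(T',T')=0$.

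Perform this step $Na_i/b_i$ times for each $i$. The result is a presilting complex of class $p+Ny$. A further Bongartz completion shows that $p+N'(p+Ny)$ is the class of a silting complex for all large $N'$. These classes lie in $\operatorname{im}\pi$ and in open cones of support $\tau$-tilting pairs. Divided by $NN'$, they tend to $y$. Rational points are dense in $\operatorname{im}\pi$, so the chambers are dense. ∎

**Proof of Theorem 2(c).** *The image.* Take $\Sigma$ large enough to contain all stable modules other than the $X_{i,t}$ with $t\in\Gamma_i$, and all stable factors of the $X_{i,x}$ with $x\notin\Gamma_i$.

If $x\notin Z_i$, then $X_{i,x}$ is a stable module outside $\Sigma$ that is a factor of no other fibre. So it has coefficient zero in any combination of fibres that lies in $\mathbb Z^\Sigma$. By Theorem 2(b), the kernel of $\mathbb Z^\Sigma\to\mathbb Z^n$ is generated by the $[X_{i,x}]-[X_{i,x'}]$ with $x,x'\in Z_i$. The image of $\pi$ is the annihilator of this kernel.

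*The kernel.* We have seen that the summands of $\theta$ lie in $\ker\pi$. Conversely, let $w\in\ker\pi$ be integral. Then $w$ vanishes on $\mathcal W_\theta$.

Choose $t_i\in\Gamma_i$. Lemma 2.1 gives a presentation of weight $w+m\theta$ that is invertible on every $X_{i,t_i}$. Apply a universal extension by $\rho$, followed by a dual one. The resulting presentation $F$ has weight $w'=w+m\theta+b[\rho]$ for some $b$, and it is still invertible on the $X_{i,t_i}$. By (2),
$$E(F,g)=0=E(g,F),\qquad g=\rho\oplus\bigoplus_if_{i,t_i}^{a_i}.$$
Thus $g$ is surjective on $C_F$ and injective on $K_F$. So $\theta\ge0$ on the quotients of $C_F$, and $\theta\le0$ on the submodules of $K_F$.

Let $\overline{\mathcal T}_\theta$ be the class of modules with $\theta\ge0$ on all quotients. Let $\overline{\mathcal F}_\theta$ be the class with $\theta\le0$ on all submodules. Any $M\in\overline{\mathcal T}_\theta$ has a submodule $M'$ such that $M/M'\in\mathcal W_\theta$ and $\theta>0$ on all nonzero quotients of $M'$. Then $\operatorname{Hom}(M',K_F)=0$, and (1) gives $w'(M)=w'(M')\ge0$. Dually, $w'\le0$ on $\overline{\mathcal F}_\theta$.

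By [As, Lemma 2.16], these two inequalities say that $w'$ lies in the closure of the TF equivalence class of $\theta$. For tame algebras, this closure is the cone spanned by the generic summands of $\theta$ [AI, Theorem 1.3]. So $w$ lies in their span. ∎

## 7. Two examples

**Example 7.1 (a block glued to itself).** Take the gentle algebra with arrows $a_1,a_2:1\to2$ and $b_1,b_2:2\to3$, and relations $b_2a_1=b_1a_2=0$. Let $\theta=(1,0,-1)$.

The stable modules are the simple module $S$ at vertex $2$, the uniserial modules $M_1,M_2$ of the paths $b_1a_1,b_2a_2$, and band modules $X_t$, $t\in k^\times$, of dimension vector $(1,2,1)$. The two missing fibres have classes $[S]+[M_1]$ and $[S]+[M_2]$. They lie in the same block and give the equation $y_{M_1}=y_{M_2}$.

Listing strings shows that the bricks filtered by $S,M_1,M_2$ have classes
$$[S],\quad[M_j],\quad[S]+[M_j],\quad[S]+[M_1]+[M_2].$$
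Each class of the last two types occurs twice, with $S$ as top or as socle. Modulo $\mathbb R\theta$, the walls therefore form four lines in a plane, with eight chambers. The two-dimensional structures in [HIKT] have six chambers.

**Example 7.2 (a tame weight of a wild algebra).** Let $A$ be the path algebra of $3\leftarrow1\rightrightarrows2$, and let $\theta=(1,-1,0)$. This weight is tame. The stable modules are the simple module $S_3$ and the Kronecker bricks $X_t$ of dimension vector $(1,1,0)$.

For $m\geq1$, take distinct $t_1,\dots,t_m$ and an extension
$$0\to S_3\to M\to\bigoplus_{j=1}^mX_{t_j}\to0$$
that is non-split on every summand. Every nonzero subobject of $M$ in $\mathcal W_\theta$ contains $S_3$. So $w=(1,0,-m)$ lies in $D_\theta(M)$.

Suppose there were a ring epimorphism $A\to B$, with $B$ finite-dimensional and its simple modules $\theta$-stable, satisfying the formula of Theorem 1(b). Then $w\in D_\theta(N)$ for some nonzero $B$-module $N$. As $w(X_t)>0$, the $B$-socle of $N$ is a sum of copies of $S_3$.

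If $S_3$ has multiplicity $h$ in $N$, then $\dim N=(2m+1)h$. Also $N$ embeds in $I^h$, where $I$ is the injective hull of $S_3$ over $B$. Hence $\dim I\ge2m+1$ for every $m$, which is impossible.
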